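\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\x}{\mathbf{x}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Scattering below the line soliton for the generalized ZK equation posed on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove large data scattering results in $H^1(\R\times\T)$ for the $k$-generalized Zakharov--Kuznetsov equation. In the focusing case, for all large $k$ and all large masses, we find the optimal threshold: every solution below the line soliton of the same mass is global and scatters. In the defocusing case, for every even $k\ge6$, solutions of arbitrary mass scatter provided their energy is below a fixed constant. The proofs combine a global in time multilinear estimate with a monotonicity formula which remains valid up to the soliton.
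\end{abstract}

\section{Introduction}

This paper deals with the long time behavior of real solutions of the generalized Zakharov--Kuznetsov (gZK) equation
\begin{equation}\label{ZK}
u_t+\partial_x(\Delta u+\iota\, u^{k+1})=0,\qquad (x,y)\in\R\times\T,
\end{equation}
where $\T=\R/\Z$ and $k\ge 6$ is an integer. The equation is \emph{focusing} if $\iota=1$, and \emph{defocusing} if $\iota=-1$ and $k$ is even. For odd $k$ the two signs are exchanged by $u\mapsto-u$. The quadratic model comes from plasma physics \cite{ZK74}, and the solutions independent of $y$ are those of the generalized KdV (gKdV) equation. The flow preserves
\[
M(u)=\int u^2\,dxdy\qquad\text{and}\qquad H(u)=\int\Big(\frac12|\nabla u|^2-\frac{\iota}{k+2}u^{k+2}\Big)dxdy .
\]
The focusing equation has the line solitons $Q_c(x-ct)$, $c>0$, where
\[
Q_c(x)=c^{1/k}Q(\sqrt c\,x),\qquad Q(x)=\Big(\frac{k+2}{2}\Big)^{1/k}\operatorname{sech}^{2/k}\Big(\frac{kx}{2}\Big).
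\]

Well-posedness in $H^1(\R\times\T)$ is due to Molinet and Pilod \cite{MP15} for $k=1$ and to Farah and Molinet \cite{FM} for $k\ge2$. Nowicki-Koth lowered the regularity and bounded the growth of higher Sobolev norms \cite{NK1,NK2}, and the sharp $L^4$ Strichartz estimate was found in \cite{BHWY}. Farah and Molinet also raised the question of the optimal bound for global existence. They gave a sufficient condition in terms of the planar ground state and of a constant arising from a partition of unity on $\T$. That condition forces the mass to be bounded, and it gives no information on the asymptotic behavior.

For Schr\"odinger equations one knows in many cases that solutions below the ground state scatter, both in Euclidean space \cite{KM06,HR08} and on waveguides \cite{Luo}. For equations of KdV type there is no convex virial identity, and less is known. Tao \cite{Tao} observed that the center of energy of a defocusing gKdV solution moves to the left of its center of mass. This led to scattering for defocusing gKdV, by Dodson \cite{Dod} for $k=4$ and by Farah, Linares, Pastor and Visciglia \cite{FLPV} for even $k>4$. The focusing case $k=4$ was recently settled by Zhang, Liu and Li \cite{ZLL}; on focusing gKdV see also \cite{FLP11,foc}. For gZK on $\R^2$, small data scattering results go back to \cite{FLP12}. We know of no previous scattering theorem in $H^1(\R\times\T)$, even for small data.

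Let $U(t)=e^{-t\partial_x\Delta}$. We say that a solution \emph{scatters} if it is global and $U(-t)u(t)$ converges in $H^1(\R\times\T)$ both as $t\to+\infty$ and as $t\to-\infty$. Our main result is the following.

\begin{theorem}\label{foc}
There exists $k_0$ such that for every $k\ge k_0$ there is $M_*=M_*(k)>0$ with the following property. Let $\iota=1$ and $\beta=\frac{k+4}{k-4}$. If $u_0\in H^1(\R\times\T)$ satisfies $M(u_0)\ge M_*$ and
\begin{equation}\label{thr}
H(u_0)M(u_0)^\beta<H(Q)M(Q)^\beta,\qquad \|\nabla u_0\|_2^2\,M(u_0)^\beta<\|Q'\|_2^2\,M(Q)^\beta,
\end{equation}
then the solution of \eqref{ZK} with $u(0)=u_0$ scatters.
\end{theorem}

The threshold is optimal at each mass: the line soliton of that mass gives equality in \eqref{thr} and does not scatter. In the defocusing case the power need not be large.

\begin{theorem}\label{defoc}
Let $\iota=-1$ and let $k\ge6$ be even. There exists $H_*=H_*(k)>0$ such that every $H^1$ solution of \eqref{ZK} with $H(u)<H_*$ scatters, whatever its mass.
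\end{theorem}

Both results rely on the following one.

\begin{theorem}\label{small}
Let $k\ge6$ and $\iota=\pm1$. There exists $\delta_0>0$ such that every solution of \eqref{ZK} with $\|u(0)\|_{H^1}\le\delta_0$ scatters.
\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{itemize}
\item Theorem \ref{defoc} is a large data result. For any $g\in H^1(\R)$ the energy of $\lambda^{2/k}g(\lambda x)$ tends to $0$ with $\lambda$, so the theorem contains the scattering result of \cite{FLPV} in full. Likewise Theorem \ref{foc} contains scattering below the ground state for gKdV with $k\ge k_0$. We claim no priority for this one-dimensional case.
\item On a cylinder of circumference $L$, the restrictions become $M\ge M_*L^{2-4/k}$ and $H<H_*L^{-4/k}$. For a given mass and energy per unit width, they hold on every sufficiently thin cylinder.
\item We do not treat small masses in Theorem \ref{foc} or large energies in Theorem \ref{defoc}, and we do not compute $k_0$. Remark \ref{fail} shows that on the cylinder the monotonicity formula is false without some restriction.
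\end{itemize}
\end{remark}

We follow the compactness and rigidity scheme of Kenig and Merle \cite{KM06}, as in \cite{FLPV}. There are two main difficulties. First, the transverse mode $e^{iqy}$ is transported with velocity $-q^2$, which destroys the global maximal function estimates used for gKdV. We replace them by a global multilinear estimate with a gain of regularity. Second, Tao's inequality has to be extended to the cylinder and to the focusing sign. In the latter case it becomes an equality at the soliton, so every estimate must be exact there. We use weighted forms of Sz.-Nagy's argument \cite{Nagy} to reduce it to an inequality in one real variable.

The paper is organized as follows. Section 2 contains the notation and the function spaces. In Section 3 we prove the multilinear estimate and Theorem \ref{small}. Section 4 is devoted to the monotonicity formula, and Theorems \ref{foc} and \ref{defoc} are proved in Section 5.

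\section{Preliminaries}

\subsection{Notations}
We write $\x=(x,y)$, and $(\xi,q)\in\R\times2\pi\Z$ for the dual variable. Thus $U(t)$ has symbol $e^{it\xi(\xi^2+q^2)}$. Functions of $x$ are also regarded as functions on $\R\times\T$. Implicit constants may depend on $k$, except in the proof of Proposition \ref{oneD}.

The letters $N,L$ denote dyadic numbers $\ge1$. The $P_N$ are smooth Littlewood--Paley projections with symbols supported in
\[
I_1=\{|(\xi,q)|\le2\},\qquad I_N=\{N/2\le|(\xi,q)|\le2N\}\quad(N\ge2).
\]
The Airy decay estimate, applied to each transverse mode, and a density argument give
\begin{equation}\label{decay}
\|U(t)\varphi\|_{k+2}\to0\quad\text{as }|t|\to\infty,\qquad\varphi\in H^1 .
\end{equation}

\subsection{Function spaces}
For a function $v$ from an interval $I$ to a Hilbert space $\mathcal H$, set
\[
\|v\|_{V^2(I;\mathcal H)}=\sup_{t\in I}\|v(t)\|+\sup_{t_0<\dots<t_n}\Big(\sum_j\|v(t_j)-v(t_{j-1})\|^2\Big)^{1/2}.
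\]
With $\rho=6(k+1)/5>8$, we define
\[
\|u\|_{X(I)}=\|U(-t)u\|_{V^2(I;H^1)},\quad \|u\|_{Y(I)}=\|U(-t)u\|_{V^2(I;L^2)},\quad \|u\|_{Z(I)}=\|u\|_{L^\rho(I\times\R\times\T)} .
\]
The $X$ norm is subadditive over adjacent closed intervals, and lower semicontinuous under weak convergence at each time. If $u\in X(\R)$, then $U(-t)u(t)$ has limits in $H^1$ at $\pm\infty$.

We shall use the embedding $V^2\subset U^r$ for $r>2$ \cite{KT,HHK}. It states that, outside a countable set of times, any $v\in V^2$ equals $\sum\lambda_ja_j$, where $\sum|\lambda_j|\lesssim_r\|v\|_{V^2}$ and each $a_j$ is a step function whose values $\varphi_i$ satisfy $\sum_i\|\varphi_i\|^r\le1$. Consequently, linear and bilinear $L^r_{t,\x}$ estimates for free solutions extend to $Y(I)$ when $2<r<\infty$.

We also recall the local theory \cite[Theorem 1.1]{FM}, whose proof does not depend on $\iota$. For $s\ge1$ and $u_0\in H^s$ there is a unique solution in $C([0,T];H^s)\cap X^{s,b}_T$, where $X_T^{s,b}$ is the Bourgain space and $b$ is slightly larger than $1/2$. The time $T$ is bounded below in terms of $\|u_0\|_{H^1}$, and the solution depends continuously on $u_0$. The conservation laws follow by approximation. Summing the inequality
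\[
\|v(t)-v(s)\|^2\lesssim|t-s|^{2b-1}\int_s^t\!\!\int_s^t\frac{\|v(r)-v(r')\|^2}{|r-r'|^{1+2b}}\,drdr'
\]
over partitions, we see that a solution belongs to $X([t_1,t_2])$ on compact subintervals of its lifespan, with a norm that is continuous in $t_1$ and $t_2$.

\section{Small data theory and stability}

\subsection{Strichartz and bilinear estimates}
The next estimates are global in time. The $L^2$ estimate behind \eqref{bil} is that of \cite{MP15}.

\begin{lemma}
Let $u_N,u_L\in Y(I)$ have spatial frequencies in $I_N$ and $I_L$. Then, uniformly in $I$,
\begin{align}
\|u_N\|_{L^r}&\lesssim N^{1-5/r}\|u_N\|_Y\qquad(8\le r<\infty),\label{str}\\
\|\partial_xu_N\|_{L^6}&\lesssim N^2\|u_N\|_Y,\label{str6}\\
\|u_Nu_L\|_{L^{32/15}}&\lesssim N^{-7/8}L\,\|u_N\|_Y\|u_L\|_Y\qquad(N\ge16L).\label{bil}
\end{align}
In particular $\|u\|_Z\lesssim\|u\|_X$ and $\|P_{>N}u\|_Z\lesssim N^{-5/\rho}\|u\|_X$.
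\end{lemma}

\begin{proof}
It is enough to consider $u_N=U(t)\varphi$ and $u_L=U(t)\psi$. On the mode $e^{iqy}$, the group $U(t)$ is the Airy group composed with a translation in $x$. By \cite{KPV},
\[
\|e^{-t\partial_x^3}g\|_{L^8(\R^2)}+\||\partial_x|^{1/6}e^{-t\partial_x^3}g\|_{L^6(\R^2)}\lesssim\|g\|_2 .
\]
By Minkowski's inequality, $U(t)$ satisfies the same bounds in $L^8_{t,x}L^2_y$ and $L^6_{t,x}L^2_y$. Bernstein's inequality then gives \eqref{str6}, and \eqref{str} for $r=8$. The other values of $r$ follow from $\|u_N\|_{L^\infty}\lesssim N\|\varphi\|_2$.

Next fix a mode $q_1$ of $\varphi$ and a mode $q_2$ of $\psi$. On the relevant set, the map
\[
(\xi_1,\xi_2)\mapsto\big(\xi_1+\xi_2,\ \xi_1(\xi_1^2+q_1^2)+\xi_2(\xi_2^2+q_2^2)\big)
\]
has Jacobian $|3\xi_1^2+q_1^2-3\xi_2^2-q_2^2|\gtrsim N^2$ and is at most two-to-one. By Plancherel's theorem, the product of these two modes is bounded in $L^2_{t,x}$ with constant $O(N^{-1})$. We sum in $q_1$ by orthogonality, and over the $O(L)$ values of $q_2$ by Cauchy--Schwarz. This gives
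\[
\|u_Nu_L\|_{L^2}\lesssim N^{-1}L^{1/2}\|\varphi\|_2\|\psi\|_2 .
\]
Together with $\|u_Nu_L\|_{L^\infty}\lesssim NL\|\varphi\|_2\|\psi\|_2$, it implies \eqref{bil}.
\end{proof}

\subsection{A global multilinear estimate}
For $\tau$ in the closure of $I$ in $[-\infty,\infty]$, let
\[
\I_\tau G(t)=\int_\tau^tU(t-s)\partial_xG(s)\,ds .
\]
If $G\in L^{6/5}$, each $P_N\I_\tau G$ is well defined by duality, thanks to \eqref{str6}.

\begin{proposition}\label{multi}
Let $\theta=1/49$ and $G=u_1\cdots u_{k+1}$, with $u_i\in X(I)$. Then, uniformly in $I$ and $\tau$,
\begin{equation}\label{ME}
\|\I_\tau G\|_{X}\lesssim\|G\|_{L^{6/5}}^{\theta}\prod_i\|u_i\|_X^{1-\theta}\le\prod_i\|u_i\|_Z^\theta\|u_i\|_X^{1-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Put $n=k+2$. Let $w_1,\dots,w_n$ have unit $Y$ norm and frequencies in $I_{N_1},\dots,I_{N_n}$, with $N_1\ge\dots\ge N_n$. We claim that
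\begin{equation}\label{claim}
\Big|\int w_1\cdots w_n\,dtd\x\Big|\lesssim N_1^{-9/8}\prod_{j\ge3}N_j .
\end{equation}
The integral vanishes unless $N_2\sim N_1$. We use H\"older's inequality, \eqref{str} and \eqref{bil} in three cases.

\smallskip\noindent
{\bf 1.} $N_3\le N_2/16$. Put $w_1w_3$ and $w_2w_4$ in $L^{32/15}$, and the other factors in $L^{16(k-2)}$. We get the bound $N_1^{-7/4}\prod_{j\ge3}N_j$.

\smallskip\noindent
{\bf 2.} $N_3>N_2/16$ and $N_n\le N_1/16$. Put $w_1w_n$ in $L^{32/15}$, $w_2$ and $w_3$ in $L^8$, and the other factors in $L^{32(k-2)/9}$. We get $N_1^{-7/8+3/4}\prod_{j\ge4}N_j$, which suffices since $N_3\sim N_1$.

\smallskip\noindent
{\bf 3.} $N_n>N_1/16$. Put every factor in $L^n$. We get $N_1^{k-3}$, while $\prod_{j\ge3}N_j\sim N_1^k$.

\smallskip
This proves \eqref{claim}. Now $\sum_j1_{[t_{j-1},t_j)}U(t)\varphi_j$ has $Y$ norm $\lesssim(\sum\|\varphi_j\|_2^2)^{1/2}$. Testing the increments of $U(-t)P_N\I_\tau G$ against such families $(\varphi_j)$, we find
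\[
\|P_N\I_\tau G\|_X\lesssim N\sup_{\|v\|_Y\le1}\Big|\int G\,\partial_xP_Nv\,dtd\x\Big| .
\]
By \eqref{str6}, this is $\lesssim N^3\|G\|_{L^{6/5}}$. Alternatively, we decompose $u_i=\sum P_{L_i}u_i$ and use $\|P_Lu\|_Y\lesssim L^{-1}\|u\|_X$. Let $N_1\ge\dots\ge N_n$ be the rearrangement of $N,L_1,\dots,L_{k+1}$. By \eqref{claim}, the corresponding term is at most $\prod\|u_i\|_X$ times
\[
CN^2N_1^{-9/8}\frac{N}{N_1N_2}\lesssim N_1^{-1/8}.
\]
For each $N_1\ge N$ there are $O(\log^{k+1}(2N_1))$ such terms. Therefore
\[
\|P_N\I_\tau G\|_X\lesssim\min\Big(N^3\|G\|_{L^{6/5}},\ N^{-1/16}\prod_i\|u_i\|_X\Big),
\]
and summation in $N$ yields \eqref{ME}.
\end{proof}

In particular,
\begin{equation}\label{lip}
\|\I_\tau(u^{k+1}-v^{k+1})\|_X\lesssim(\|u\|_X+\|v\|_X)^{k(1-\theta)}(\|u\|_Z+\|v\|_Z)^{k\theta}\|u-v\|_X .
\end{equation}

\subsection{Proof of small data scattering}

\begin{lemma}\label{stab}
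Let $u$ be a solution on an interval $I\ni0$ with $\sup_I\|u(t)\|_{H^1}\le A$.
\begin{itemize}
\item[(i)] If $\|u\|_{Z(I)}\le B$, then $\|u\|_{X(I)}\le C(A,B)$.
\item[(ii)] Let $\|\tilde u\|_{X(I)}\le B$ and $e=\tilde u-U(t)u(0)+\iota\I_0(\tilde u^{k+1})$. If $\varepsilon=\|e\|_{X(I)}$ is small enough in terms of $A$ and $B$, then $\|u-\tilde u\|_{X(I)}\le C(A,B)\varepsilon$.
\item[(iii)] If $\|U(t)u(0)\|_{Z(I)}$ is small enough in terms of $A$, then $\|u\|_{X(I)}\le C(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
On a compact subinterval, \eqref{ME} gives $\|u\|_X\le A+C\|u\|_X^{(k+1)(1-\theta)}\|u\|_Z^{(k+1)\theta}$. By continuity, there is $\eta=\eta(A)$ such that $\|u\|_Z\le\eta$ implies $\|u\|_X\le2A$. We obtain (i) by subdividing $I$.

For (ii), decrease $\eta$ in terms of $A$ and $B$. Split $I\cap[0,\infty)$ into $C(A,B)$ intervals on which $\|\tilde u\|_Z\le\eta/2$, and let $t_0$ be the left endpoint of one of them. As long as $\|u\|_{Z([t_0,t])}\le\eta$, estimate \eqref{lip} gives
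\[
\|u-\tilde u\|_{X([t_0,t])}\le\|(u-\tilde u)(t_0)\|_{H^1}+2\varepsilon+\tfrac12\|u-\tilde u\|_{X([t_0,t])}.
\]
If the first two terms are small, this implies $\|u\|_{Z([t_0,t])}<\eta$, so the estimate persists on the whole subinterval. We iterate, starting from $\|(u-\tilde u)(0)\|_{H^1}\le\varepsilon$, and argue in the same way for $t\le0$.

Finally, (iii) follows from \eqref{ME} and (ii) with $\tilde u=U(t)u(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For small $\delta_0$, the conservation laws and Sobolev's inequality show that $u$ is global with $\|u(t)\|_{H^1}\le1$. Lemma \ref{stab}(iii) gives $\|u\|_{X(\R)}\le C$, and hence $u$ scatters.
\end{proof}

We fix this $\delta_0$ from now on.

\section{The monotonicity formula}

For $f\in H^2$ we set $w=\Delta f+\iota f^{k+1}$ and $j(f)=3f_x^2+f_y^2-2\iota\frac{k+1}{k+2}f^{k+2}$. The total leftward fluxes of mass and energy are
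\[
J(f)=\int j(f),\qquad K(f)=\int\Big(\frac12w^2+f_{xx}w\Big),
\]
see \eqref{flux} below. Following \cite{Tao}, we compare them through
\[
D(f)=K(f)-\frac{H(f)}{M(f)}J(f),\qquad f\neq0 .
\]
For $c>0$ we also define
\[
\|f\|_c^2=\|\nabla f\|_2^2+c\|f\|_2^2,\qquad S_c=H+\frac c2M,\qquad r_c=\|Q_c\|_c,\qquad d_c=S_c(Q_c)=\frac{k\,r_c^2}{2(k+2)}.
\]
Then $r_c^2=c^{1/2+2/k}r_1^2$. The sharp Sobolev inequality on the line \cite{Nagy} reads
\begin{equation}\label{sob}
\|g\|_{k+2}^{k+2}\le r_c^{-k}\|g\|_c^{k+2},\qquad g\in H^1(\R).
\end{equation}

\subsection{The inequality on the line}
Part (i) of the next proposition is Tao's inequality, whose short proof we include.

\begin{proposition}\label{oneD}
There exists $k_0$ such that $D(g)>0$ for $g\in H^2(\R)\setminus\{0\}$ in each of the following cases.
\begin{itemize}
\item[(i)] The equation is defocusing.
\item[(ii)] The equation is focusing, $k\ge k_0$, and $S_{c_0}(g)<d_{c_0}$, $\|g\|_{c_0}<r_{c_0}$ for some $c_0>0$.
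\end{itemize}
\end{proposition}

\begin{proof}
In this proof all constants are independent of $k$. Let $\gamma=(k+2)/2$ and $g=\gamma^{1/k}v$. We divide $M,H,J,K,D,S_c,d_c$ by $\gamma^{2/k}$ without changing their names. Put
\[
m=\int v^2,\qquad a=\int v'^2,\qquad \Pi=\iota\int v^{k+2},\qquad F=\iota\gamma v^{k+1}.
\]
Then $(F,v)=\gamma\Pi$ and
\[
2H=a-\Pi,\qquad J=3a-(k+1)\Pi,\qquad K=\tfrac32\|v''\|_2^2+2(v'',F)+\tfrac12\|F\|_2^2 .
\]
The function $r=v''+(a/m)v$ is orthogonal to $v$, and substitution gives
\begin{equation}\label{Dr}
D=\frac32\|r\|_2^2+2(r,F)+\frac12\|F\|_2^2-\frac{\Pi\,(ka+(k+1)\Pi)}{2m}.
\end{equation}

In case (i) we have $\Pi<0$ and $(v'',F)\ge0$, so $(r,F)\ge-\gamma|\Pi|a/m$. Let $F^\perp$ be the component of $F$ orthogonal to $v$. Then $\|F\|_2^2=\|F^\perp\|_2^2+\gamma^2\Pi^2/m$, where $\gamma^2\ge k+1$. Since $\frac32\|r\|_2^2+\frac12\|F^\perp\|_2^2\ge\sqrt3\,|(r,F)|$, we obtain
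\[
D\ge\big(k-(2-\sqrt3)(k+2)\big)\frac{|\Pi|a}{2m}>0 .
\]

We turn to (ii). The scaling $v\mapsto\lambda^{2/k}v(\lambda\cdot)$ preserves the sign of $D$, and preserves the assumptions with $c_0$ replaced by $\lambda^2c_0$. We may thus assume $\|v\|_\infty=1$.

\medskip\noindent
{\bf Step 1. Two weighted inequalities.} Let $W=|v|\sqrt{1-|v|^k}$ and
\[
p=\int|v|^{k+2},\qquad T=\int|v|^kv'^2,\qquad B=\int|v|^kW^2 .
\]
Write $\Pi=p-2p_-$. Then $0\le p_-\le p\le m$, with $p_-=0$ for even $k$, and $\|F\|_2^2=\gamma^2(p-B)$. Define
\[
\nu_0=2\int_0^1s\sqrt{1-s^k}\,ds\in[\tfrac23,1],\qquad \nu_1=2\int_0^1s^{k+1}\sqrt{1-s^k}\,ds=\frac{4\nu_0}{3k+4}.
\]
The last equality is the recursion for the Beta function. The soliton $v=\gamma^{-1/k}Q$ satisfies $|v'|=W$, from which $d_b=\nu_0b^{1/2+2/k}$ for $b>0$.

Since $|v|$ goes from $0$ to $1$ and back,
\[
\int|v|^k|v'|W\ge\nu_1,\qquad\int(1-|v|^k)|v'|W\ge\nu_0-\nu_1 .
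\]
The first inequality gives
\begin{equation}\label{TB}
TB\ge\nu_1^2 .
\end{equation}
As $2S_b=\int(v'^2+bW^2)+(b-1)p+2p_-$, the second gives
\begin{equation}\label{Sb}
2S_b\ge T+bB+2\sqrt b\,(\nu_0-\nu_1)+(b-1)p+2p_-\qquad(b>0).
\end{equation}
In particular $S_1\ge d_1$ for any function with $\|v\|_\infty=1$. By scaling, $S_b\ge d_b$ whenever $\|v\|_\infty=b^{1/k}$.

\medskip\noindent
{\bf Step 2. Choice of the speed.} By \eqref{sob}, $S_{c_0}(tg)$ is nondecreasing for $t\in[0,1]$, so it stays below $d_{c_0}$. By Step 1, $\|tv\|_\infty$ never equals $c_0^{1/k}$. Hence $c_0>1$.

The function
\[
\Psi(b)=2d_b-2S_b=2\nu_0b^{1/2+2/k}-bm-2H
\]
is concave on $[0,\infty)$, and $\Psi(1)\le0<\Psi(c_0)$. Thus $\Psi<0$ on $[0,1)$, and in particular $H>0$. The maximum of $b^{-1/2-2/k}\Psi(b)$ is attained at the number $c$ defined by
\[
2H=\mu m,\qquad\mu=\frac{k-4}{k+4}\,c .
\]
So $\Psi(c)>0$ and $c>1$. From $\Psi(c)>0$ and \eqref{Sb} we obtain
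\begin{gather}
(c+\mu)m<2\nu_0c^{1/2+2/k},\label{mass}\\
(c-1)p<2\nu_0\sqrt c\,(c^{2/k}-1)-(T+cB-2\nu_1\sqrt c)-2p_- .\label{act}
\end{gather}
By \eqref{TB} we have $T+cB\ge2\nu_1\sqrt c$. Therefore
\begin{equation}\label{crude}
m\lesssim c^{-1/2+2/k},\qquad p\lesssim k^{-1}c^{-1/2+2/k}\log c\qquad\text{if }c\ge2 .
\end{equation}

\medskip\noindent
{\bf Step 3. The case $c\ge k^{3/5}$.} We have $(v'^2+(a/m)v^2)'=2v'r$. Integrating on both sides of a point where $|v|=1$ gives $a/m\le\sqrt a\,\|r\|_2$, that is, $\|r\|_2^2\ge a/m^2$. Moreover $a=\mu m+\Pi\gtrsim cm$ for large $k$. We insert $2(r,F)\ge-\|r\|_2^2-\|F\|_2^2$ in \eqref{Dr}, and use \eqref{crude} and $k/c\le c^{2/3}$. This yields
\[
\frac{2m^2}{a}D\ge1-Cpm\Big(k+\frac{k^2}{c}\Big)\ge1-Cc^{-1/3+4/k}\log c .
\]
If $k$ is large, the right side is positive for all $c\ge k^{3/5}$.

\medskip\noindent
{\bf Step 4. The case $1<c\le k^{3/5}$.} Let $G=\gamma|v|^kv$. Then $\|G\|_2=\|F\|_2$ and $(v'',F)\ge(v'',G)=-\gamma(k+1)T$. Expanding $\|v''-cv+G\|_2^2\ge0$, we get
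\[
K\ge\gamma(k+1)T-\gamma^2(p-B)-3ca+3c\gamma p-\tfrac32c^2m .
\]
Since $a=\Pi+\mu m$ and $HJ/m=\frac\mu2(3\mu m-(k-2)\Pi)$, it follows that
\begin{equation}\label{Dlow}
D\ge\gamma(k+1)T+\gamma^2B-\gamma^2hp-\tfrac32(c+\mu)^2m-kc\,p_- ,
\end{equation}
where
\[
h=1-\frac{3kc+(k-2)\mu}{2\gamma^2}=1-\Big(\frac2{k+2}+\frac{6k^2}{(k+4)(k+2)^2}\Big)c=1+O(k^{-2/5}).
\]
Take $k$ so large that $h>0$, and put $\alpha=2(k+1)/(k+2)$. We multiply \eqref{Dlow} by $(c-1)/\gamma^2$ and insert \eqref{mass} and \eqref{act}. The coefficients of $T$ and $B$ become $h+\alpha(c-1)$ and $c-1+hc$. Using \eqref{TB} and $c+\mu=2kc/(k+4)$, we arrive at
\begin{equation}\label{Phi}
\frac{(c-1)D}{\gamma^2\nu_1}\ge\Phi_k(c)+\Big(2h-\frac{kc(c-1)}{\gamma^2}\Big)\frac{p_-}{\nu_1},
\end{equation}
where
\begin{align*}
\Phi_k(c)={}&2\sqrt{(h+\alpha(c-1))(c-1+hc)}-2h\sqrt c-\frac{3k+4}2\,h\sqrt c\,(c^{2/k}-1)\\
&-\frac{6k(3k+4)}{(k+4)(k+2)^2}\,(c-1)\,c^{3/2+2/k}.
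\end{align*}
At $c=1$ this expression vanishes for every value of $h>0$. So $\Phi_k(1)=0$, and the dependence of $h$ on $c$ does not contribute to $\Phi_k'(1)$. By the formula for $h$,
\[
\Phi_k'(1)=(3k+4)\Big(\frac1{k+2}-\frac{h(1)}k-\frac{6k}{(k+4)(k+2)^2}\Big)=0 .
\]
As $k\to\infty$, $\Phi_k$ converges in $C^2([1,2])$ to
\[
\Phi_\infty(c)=2(2c-1)-2\sqrt c-3\sqrt c\log c=2\sqrt c\;\Gamma(\sqrt c),\qquad\Gamma(\lambda)=2\lambda-\frac1\lambda-1-3\log\lambda .
\]
We have $\Gamma(1)=0$ and $\Gamma'(\lambda)=(2\lambda-1)(\lambda-1)/\lambda^2$. Hence $\Phi_\infty\gtrsim(c-1)^2$ on $[1,2]$ and $\Phi_\infty\gtrsim c$ on $[2,\infty)$.

On $(1,2]$, both $\Phi_k$ and $\Phi_\infty$ have a double zero at $1$, so $\Phi_k-\Phi_\infty=o(1)(c-1)^2$ as $k\to\infty$. The last term of \eqref{Phi} is nonnegative there for large $k$. Thus $D>0$.

On $[2,k^{3/5}]$, the quantities $h$, $\alpha/2$ and $c^{2/k}$ tend to $1$ uniformly, and the last term of $\Phi_k$ is $O(c^{5/2}/k)=O(k^{-1/10}c)$. So $\Phi_k-\Phi_\infty=o(1)c$ uniformly. By \eqref{crude}, the last term of \eqref{Phi} is at least $-Cc^2p\ge-Ck^{-1}c^{3/2}\log c$, which is also $o(1)c$. Again $D>0$ for large $k$.
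\end{proof}

\subsection{The inequality on the cylinder}
Write $f=\bar f+z$ with $\bar f=\int_\T f\,dy$. For $\eta\le1$, we call $f$ \emph{$\eta$-flat} if $\|\nabla f\|_2+\|\bar f\|_{k+2}\le\eta$. This puts no upper bound on the mass. For such $f$, the Gagliardo--Nirenberg and Poincar\'e inequalities give
\[
\|\bar f\|_\infty\lesssim\eta,\qquad\|z\|_{H^1}\lesssim\|\nabla z\|_2\le\eta .
\]
Terms linear in $z$ vanish after integration in $y$. Taylor's formula therefore gives
\begin{equation}\label{pot}
\Big|\int f^{k+2}-\int\bar f^{k+2}\Big|\lesssim\int\big(|\bar f|^kz^2+|z|^{k+2}\big)\lesssim\eta^k\|\nabla z\|_2^2 .
\end{equation}

\begin{lemma}\label{flat}
There is $\eta_0>0$ such that every $\eta_0$-flat $f\in H^2$ with $\|f\|_{H^1}\ge\delta_0$ satisfies $\bar f\ne0$ and $D(f)\ge D(\bar f)$.
\end{lemma}

\begin{proof}
Let $f$ be $\eta$-flat and set $\Theta=\|\Delta z\|_2\sim\|z\|_{H^2}$. Integration by parts gives
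\[
K(f)=\frac12\|\Delta f\|_2^2+\|\nabla f_x\|_2^2-\iota(k+1)\int f^k(2f_x^2+f_y^2)+\frac12\int f^{2k+2}.
\]
When $f$ is replaced by $\bar f$, the quadratic part decreases by at least $\Theta^2/2$. The last term does not increase, by Jensen's inequality. For the remaining integral, the difference between its values at $f$ and at $\bar f$ is
\[
\int f^k(2z_x^2+z_y^2)+4\int(f^k-\bar f^k)\bar f_xz_x+2\int(f^k-\bar f^k-k\bar f^{k-1}z)\bar f_x^2 .
\]
The first term is bounded by $C\|\bar f\|_\infty^k\|\nabla z\|_2^2+C\|z\|_{2k}^k\|\nabla z\|_4^2\lesssim\eta^k\Theta^2$. The trace theorem gives $\sup_x\|z(x,\cdot)\|_{L^r(\T)}\lesssim_r\|z\|_{H^1}$ for all $r<\infty$. Consequently
\[
\|f^k-\bar f^k\|_{L^\infty_xL^2_y}\lesssim\eta^{k-1}\|z\|_{H^1},\qquad\|f^k-\bar f^k-k\bar f^{k-1}z\|_{L^\infty_xL^1_y}\lesssim\eta^{k-2}\|z\|_{H^1}^2,
\]
and the other two terms are $O(\eta^k\Theta^2)$ as well. Hence $K(f)\ge K(\bar f)+(\frac12-C\eta^k)\Theta^2$.

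For small $\eta$ we have $M(f)\ge M(\bar f)\ge\delta_0^2/2$. The values of $H$ and $J$ at $f$ and $\bar f$ are $O(\eta^2)$. By \eqref{pot}, each of $M,H,J$ changes by $O(\Theta^2)$ from $f$ to $\bar f$. So $HJ/M$ changes by at most $C(\delta_0)\eta^2\Theta^2$, and the lemma follows.
\end{proof}

We decrease $\eta_0$ so that the left side of \eqref{pot} is at most $\|\nabla z\|_2^2$ for $\eta_0$-flat $f$. We now define a potential well
\[
\W=\{f\in H^1(\R\times\T):\ S_c(f)<d,\ \|f\|_c<r\},
\]
with the following choice of parameters.
\begin{itemize}
\item In the defocusing case, fix $H_*$ so small that $H(f)<H_*$ implies that $f$ is $\eta_0$-flat. Take any $c>0$, $d=H_*$ and $r=\infty$.
\item In the focusing case, assume $k\ge k_0$. Since $r_c\to0$ as $c\to0$, by \eqref{sob} there is $c_*>0$ such that $f$ is $\eta_0$-flat whenever $c\le c_*$ and $\|f\|_c\le r_c$. Take any $c\in(0,c_*]$, $d=d_c$ and $r=r_c$.
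\end{itemize}
Part (i) below reflects the known fact that ground states on thin cylinders do not depend on $y$; compare \cite{TTV}.

\begin{proposition}\label{well}
\begin{itemize}
\item[(i)] If $\|f\|_c\le r$, then $S_c(f)\ge\frac{k}{2(k+2)}\|f\|_c^2$.
\item[(ii)] Solutions with data in $\W$ are global, remain in $\W$ and are uniformly bounded in $H^1$.
\item[(iii)] If $f\in\W\cap H^2$ and $\|f\|_{H^1}\ge\delta_0$, then $D(f)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
In the defocusing case (i) and (ii) are clear, and (iii) follows from Lemma \ref{flat} and Proposition \ref{oneD}(i).

In the focusing case, let $\|f\|_c\le r_c$. By \eqref{pot} and \eqref{sob},
\[
\int f^{k+2}\le\|\bar f\|_c^2+\|\nabla z\|_2^2\le\|f\|_c^2,
\]
which gives (i). In particular $S_c\ge d_c$ on the sphere $\|f\|_c=r_c$, and (ii) follows from the conservation of $S_c$. Finally, \eqref{pot} gives $S_c(\bar f)\le S_c(f)$, so $\bar f\in\W$ if $f\in\W$. Now (iii) follows from Lemma \ref{flat} and Proposition \ref{oneD}(ii).
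\end{proof}

\section{Scattering in the energy space}

Let $s_*$ be the supremum of those $s<d$ for which the solutions in $\W$ with $S_c(u)\le s$ are uniformly bounded in $Z(\R)$. By Lemma \ref{stab}(iii) and Proposition \ref{well}, $s_*>0$. Our goal is to prove that $s_*=d$.

\subsection{A minimal non-scattering solution}
We extract a single bubble, in the spirit of Bourgain's induction on energy \cite{B99}. Two lemmas take the place of a nonlinear profile decomposition.

\begin{lemma}\label{joint}
Let $v_n,w_n$ be bounded in $X(\R)$, with $\limsup\|v_nw_n\|_{L^{\rho/2}}>0$. Along a subsequence there are $(t_n,\x_n)$ such that $v_n(t_n,\cdot+\x_n)$ and $w_n(t_n,\cdot+\x_n)$ both have nonzero weak limits in $H^1$.
\end{lemma}

\begin{proof}
Since $\|P_{>N}v\|_Z\lesssim N^{-5/\rho}\|v\|_X$, the assumption also holds for $a_n=P_{\le N}v_n$ and $b_n=P_{\le N}w_n$, with some fixed $N$. Let $\ell_n=\sup_{t,\x}\min(|a_n|,|b_n|)$. By Cauchy--Schwarz and \eqref{str},
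\[
\int|a_nb_n|^{\rho/2}\le\ell_n^{(\rho-8)/2}\|a_n\|_{L^8}^4\,\big\||a_n|+|b_n|\big\|_{L^\rho}^{\rho/2}\lesssim\ell_n^{(\rho-8)/2}.
\]
So, along a subsequence, $|a_n|$ and $|b_n|$ are bounded below at a common point $(t_n,\x_n)$. We conclude because $f\mapsto P_{\le N}f(0)$ is a bounded linear functional on $H^1$.
\end{proof}

\begin{lemma}\label{weak}
Let $u_n$ be solutions which are bounded in $X(\R)$. If $\psi_n=U(t_n)u_n(0)(\cdot+\x_n)\rightharpoonup0$ in $H^1$, then $u_n(t_n,\cdot+\x_n)\rightharpoonup0$ in $H^1$.
\end{lemma}

\begin{proof}
The functions $v_n(t)=u_n(t+t_n,\cdot+\x_n)$ satisfy
\[
v_n=U(t)\psi_n-\iota\I_{-t_n}(v_n^{k+1}).
\]
They are bounded in $L^\infty_tH^1$, and their time derivatives are bounded in $L^\infty_tH^{-2}$. From any subsequence we can thus extract one for which $-t_n\to\tau\in[-\infty,\infty]$ and $v_n(t)\rightharpoonup v(t)$ for all $t$. Then $v\in X(\R)$, and $v_n^{k+1}\rightharpoonup v^{k+1}$ in $L^{6/5}$ by Rellich's theorem.

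We test the equation against $U(t)P_N\varphi$, whose $x$-derivative belongs to $L^6$ by \eqref{str6}. In the limit we get $v=-\iota\I_\tau(v^{k+1})$. By \eqref{lip}, $v$ vanishes on any interval with endpoint $\tau$ on which its $Z$ norm is small enough. After finitely many repetitions of this argument, $v=0$.
\end{proof}

\begin{proposition}\label{PS}
Assume $s_*<d$. Let $u_n$ be solutions in $\W$ such that $S_c(u_n)\to s_*$, and such that $\|u_n\|_{Z((-\infty,0])}$ and $\|u_n\|_{Z([0,\infty))}$, possibly infinite, tend to $\infty$. Then a subsequence of $u_n(0)$ converges in $H^1$ up to translations in $x$.
\end{proposition}

\begin{proof}
We pass to subsequences freely. By Lemma \ref{stab}(iii), $\|U(t)u_n(0)\|_{Z(\R)}$ is bounded below. Lemma \ref{joint}, with $v_n=w_n=U(t)u_n(0)$, gives
\[
U(t_n)u_n(0)(\cdot+\x_n)\rightharpoonup\varphi\ne0 .
\]
We may assume that $t_n\equiv0$ or $t_n\to\pm\infty$. Put $\varphi_n=U(-t_n)\varphi(\cdot-\x_n)$ and $\psi_n=u_n(0)-\varphi_n$, so that
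\begin{equation}\label{null}
U(t_n)\psi_n(\cdot+\x_n)\rightharpoonup0 .
\end{equation}
Then
\[
\|u_n(0)\|_c^2=\|\varphi\|_c^2+\|\psi_n\|_c^2+o(1),\qquad S_c(u_n)=S_c(\varphi_n)+S_c(\psi_n)+o(1).
\]
For the potential energy we used the Brezis--Lieb lemma if $t_n\equiv0$, and \eqref{decay} otherwise. By Proposition \ref{well}(i) and $s_*<d$, we have $\limsup\|u_n(0)\|_c<r$. So Proposition \ref{well}(i) applies to $\varphi_n$ and $\psi_n$ for large $n$.

Suppose that $\|\psi_n\|_{H^1}$ is bounded below. Then $\varphi_n$ and $\psi_n$ lie in $\W$ and satisfy $S_c\le s_*-\delta$ for some $\delta>0$. By the definition of $s_*$ and Lemma \ref{stab}(i), the solutions $v_n,w_n$ with data $\varphi_n,\psi_n$ are bounded in $X(\R)$.

We claim that $\|v_nw_n\|_{L^{\rho/2}}\to0$. If not, Lemma \ref{joint} provides $(t_n',\x_n')$ at which both solutions have nonzero weak limits. Lemma \ref{weak} applied to $v_n$, together with \eqref{decay}, shows that $(t_n'-t_n,\x_n'-\x_n)$ is bounded. But then $U(t_n')\psi_n(\cdot+\x_n')\rightharpoonup0$ by \eqref{null}. This contradicts Lemma \ref{weak} applied to $w_n$.

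Each term of $(v_n+w_n)^{k+1}-v_n^{k+1}-w_n^{k+1}$ contains the factor $v_nw_n$, and so tends to $0$ in $L^{6/5}$. By \eqref{ME}, Lemma \ref{stab}(ii) applies with $\tilde u=v_n+w_n$. It shows that $u_n$ is bounded in $Z(\R)$, a contradiction.

Hence $\psi_n\to0$ in $H^1$. If $t_n\to+\infty$, then
\[
\|U(t)u_n(0)\|_{Z((-\infty,0])}=\|U(t)\varphi\|_{Z((-\infty,-t_n])}+o(1)\to0,
\]
which contradicts Lemma \ref{stab}(iii). The case $t_n\to-\infty$ is symmetric. Thus $t_n\equiv0$, and the result follows since $\T$ is compact.
\end{proof}

\begin{proposition}\label{crit}
If $s_*<d$, there are a solution $u$ and a Lipschitz function $x(t)$ such that the closure $\mathcal K$ of $\{u(t,\cdot+x(t),\cdot):t\in\R\}$ in $H^1$ is compact. Moreover $\mathcal K\subset\W$, and $\|f\|_{H^1}\ge\delta_0$ for $f\in\mathcal K$.
\end{proposition}

\begin{proof}
There are solutions $u_n$ in $\W$ with $S_c(u_n)\to s_*$ and $\|u_n\|_{Z(\R)}\to\infty$. After translations in time they satisfy the assumptions of Proposition \ref{PS}. Let $u$ be the solution whose datum is the resulting limit. It lies in $\W$ by Proposition \ref{well}(i), and $S_c(u)=s_*$. By Lemma \ref{stab}(i) and (ii), its $Z$ norm is infinite on both half-lines. In particular $\|u(t)\|_{H^1}>\delta_0$ for all $t$.

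Let $x(t)$ be a point which divides the mass of $u(t)$ in two equal parts. For any sequence $t_n$, Proposition \ref{PS} applies to $u(\cdot+t_n)$. So $u(t_n,\cdot+x_n,\cdot)$ converges along a subsequence for some $x_n$, and then $x(t_n)-x_n$ is bounded. This proves compactness, and $\mathcal K\subset\W$ by Proposition \ref{well}(i).

By continuity of the flow, the set $\{u(t+s,\cdot+x(t),\cdot):t\in\R,\ 0\le s\le1\}$ is precompact too. Hence $|x(t+s)-x(t)|\le C$ for $0\le s\le1$. We may therefore replace $x(t)$ by the linear interpolation of its values at the integers.
\end{proof}

\subsection{Proof of the main results}

\begin{proposition}\label{rigid}
We have $s_*=d$. Consequently every solution with data in $\W$ scatters.
\end{proposition}

\begin{proof}
Suppose that $s_*<d$, and take $u$, $x(t)$, $\mathcal K$ from Proposition \ref{crit}. We first show that for some $\delta>0$,
\begin{equation}\label{coer}
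D(g)\ge\delta(1+\|g\|_{H^2})\qquad\text{for all }g\in H^2\text{ with }\operatorname{dist}_{H^1}(g,\mathcal K)\le\delta .
\end{equation}
Near $\mathcal K$ the mass is bounded below and $\|g^{k+1}\|_2$ is bounded, so $D(g)\ge\frac14\|\Delta g\|_2^2-C$. A sequence $g_n$ violating \eqref{coer} with $\delta=1/n$ is therefore bounded in $H^2$. A subsequence converges to some $g\in\mathcal K$, strongly in $H^1$ and weakly in $H^2$. Then $g_n^{k+1}\to g^{k+1}$ in $L^2$, and the quadratic part of $K$ is weakly lower semicontinuous. Thus $D(g)\le0$, contrary to Proposition \ref{well}(iii).

Let $R\ge1$ and $T>0$. By the local theory there is an $H^\infty$ solution $v$ with $\sup_{[0,T]}\|v-u\|_{H^1}\le1/R$. Let $e$ be its energy density and $w=\Delta v+\iota v^{k+1}$. We have $v_t=-w_x$ and $e_t=\operatorname{div}(v_t\nabla v)+\frac12(w^2)_x$. Hence, for smooth $\phi=\phi(x)$ with $\phi'$ compactly supported,
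\begin{equation}\label{flux}
\begin{aligned}
\frac d{dt}\int\phi\,v^2&=-\int\phi'j(v)+\int\phi'''v^2,\\
\frac d{dt}\int\phi\,e&=-\int\phi'\Big(\frac12w^2+v_{xx}w\Big)-\int\phi''v_xw .
\end{aligned}
\end{equation}
Fix $\chi_1\in C_c^\infty(\R)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[-1,1]$. Put $\kappa=H(u)/M(u)$ and
\[
\chi=\chi_1\Big(\frac{x-x(t)}R\Big),\qquad\phi_R(x)=\int_0^x\chi_1(s/R)^2ds,\qquad V(t)=\int\phi_R(x-x(t))\,(e-\kappa v^2).
\]
Then $|V|\le CR$, and for almost every $t\in[0,T]$,
\[
-V'=\int\chi^2\Big(\frac12w^2+v_{xx}w-\kappa j(v)\Big)+2\int\chi_xv_x\,\chi w+\kappa\int(\chi^2)_{xx}v^2+x'(t)\int\chi^2(e-\kappa v^2).
\]

Below, $o(1)$ denotes quantities that tend to $0$ as $R\to\infty$, uniformly in $T$ and $t\in[0,T]$. Let $g=\chi v$. Since $\mathcal K$ is compact, $\|g-u\|_{H^1}=o(1)$. It follows that
\[
\frac{H(g)}{M(g)}=\kappa+o(1),\qquad\int\chi^2j(v)=J(g)+o(1),\qquad\int\chi^2(e-\kappa v^2)=H(u)-\kappa M(u)+o(1)=o(1).
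\]
Furthermore, the functions
\[
\chi v_{xx}-g_{xx}=-2\chi_xv_x-\chi_{xx}v,\qquad\chi w-(\Delta g+\iota g^{k+1})=-2\chi_xv_x-\chi_{xx}v+\iota(\chi-\chi^{k+1})v^{k+1}
\]
are $o(1)$ in $L^2$. In particular $\|\chi w\|_2\lesssim1+\|g\|_{H^2}$. Since $x'$ is bounded, we conclude that
\[
-V'=D(g)+o(1)(1+\|g\|_{H^2}).
\]
By \eqref{coer}, there is $R$ independent of $T$ such that $-V'\ge\delta/2$ almost everywhere on $[0,T]$. Thus $\delta T/2\le2CR$ for every $T$, which is impossible.

So $s_*=d$. Every solution in $\W$ then has finite $Z(\R)$ norm. By Lemma \ref{stab}(i) it belongs to $X(\R)$, and hence scatters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{foc}]
Set $M_*=M(Q_{c_*})$. Since $M(Q_c)=c^{2/k-1/2}M(Q)$, there is $c\in(0,c_*]$ with $M(Q_c)=M(u_0)$. The right sides of \eqref{thr} do not change when $Q$ is replaced by $Q_c$. So \eqref{thr} means that $H(u_0)<H(Q_c)$ and $\|\nabla u_0\|_2<\|Q_c'\|_2$. Thus $S_c(u_0)<d_c$ and $\|u_0\|_c<r_c$, and Proposition \ref{rigid} applies.
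\end{proof}

\begin{proof}[Proof of Theorem \ref{defoc}]
If $H(u)<H_*$, choose $c>0$ so small that $S_c(u)<H_*$, and apply Proposition \ref{rigid}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHWY} E.~Ba\c{s}ako\u{g}lu, W.~Hu, Y.~Wang and O.~Y{\i}lmaz. Sharp $L^4$ Strichartz estimate for the Zakharov--Kuznetsov equation on $\R\times\T$. arXiv:2610.37805.

\bibitem{B99} J.~Bourgain. Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case. \emph{J. Amer. Math. Soc.}, 12:145--171, 1999.

\bibitem{Dod} B.~Dodson. Global well-posedness and scattering for the defocusing, mass-critical generalized KdV equation. \emph{Ann. PDE}, 3, 2017.

\bibitem{FLP11} L.~G. Farah, F.~Linares and A.~Pastor. The supercritical generalized KdV equation: global well-posedness in the energy space and below. \emph{Math. Res. Lett.}, 18:357--377, 2011.

\bibitem{FLP12} L.~G. Farah, F.~Linares and A.~Pastor. A note on the 2D generalized Zakharov--Kuznetsov equation: local, global, and scattering results. \emph{J. Differential Equations}, 253:2558--2571, 2012.

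\bibitem{FLPV} L.~G. Farah, F.~Linares, A.~Pastor and N.~Visciglia. Large data scattering for the defocusing supercritical generalized KdV equation. \emph{Comm. Partial Differential Equations}, 43:118--157, 2018.

\bibitem{FM} L.~G. Farah and L.~Molinet. A note on the well-posedness in the energy space for the generalized ZK equation posed on $\R\times\T$. \emph{NoDEA}, 31, 2024.

\bibitem{HHK} M.~Hadac, S.~Herr and H.~Koch. Well-posedness and scattering for the KP-II equation in a critical space. \emph{Ann. Inst. H. Poincar\'e C}, 26:917--941, 2009.

\bibitem{HR08} J.~Holmer and S.~Roudenko. A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.}, 282:435--467, 2008.

\bibitem{KM06} C.~E. Kenig and F.~Merle. Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case. \emph{Invent. Math.}, 166:645--675, 2006.

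\bibitem{KPV} C.~E. Kenig, G.~Ponce and L.~Vega. Oscillatory integrals and regularity of dispersive equations. \emph{Indiana Univ. Math. J.}, 40:33--69, 1991.

\bibitem{KT} H.~Koch and D.~Tataru. Dispersive estimates for principally normal pseudodifferential operators. \emph{Comm. Pure Appl. Math.}, 58:217--284, 2005.

\bibitem{Luo} Y.~Luo. Sharp scattering for focusing intercritical NLS on high-dimensional waveguide manifolds. \emph{Math. Ann.}, 389, 2024.

\bibitem{MP15} L.~Molinet and D.~Pilod. Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications. \emph{Ann. Inst. H. Poincar\'e C}, 32:347--371, 2015.

\bibitem{NK1} J.~Nowicki-Koth. Strichartz estimates for the generalized Zakharov--Kuznetsov equation on $\R\times\T$ and applications. \emph{J. Differential Equations}, 455, 2026.

\bibitem{NK2} J.~Nowicki-Koth. Low-regularity global well-posedness theory for the generalized Zakharov--Kuznetsov equation on $\R\times\T$ and polynomial growth of higher Sobolev norms. arXiv:2603.24737.

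\bibitem{Nagy} B.~Sz.-Nagy. \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung. \emph{Acta Sci. Math. (Szeged)}, 10:64--74, 1941.

\bibitem{Tao} T.~Tao. Two remarks on the generalised Korteweg--de Vries equation. \emph{Discrete Contin. Dyn. Syst.}, 18:1--14, 2007.

\bibitem{TTV} S.~Terracini, N.~Tzvetkov and N.~Visciglia. The nonlinear Schr\"odinger equation ground states on product spaces. \emph{Anal. PDE}, 7:73--96, 2014.

\bibitem{ZK74} V.~E. Zakharov and E.~A. Kuznetsov. On three dimensional solitons. \emph{Sov. Phys. JETP}, 39:285--286, 1974.

\bibitem{ZLL} L.~Zhang, B.~Liu and X.~Li. Dynamics at and below the ground-state mass for the focusing mass-critical gKdV equation. arXiv:2612.38846.

\bibitem{foc} Scattering for the focusing generalized Korteweg--de Vries equation. Preprint, arXiv:2612.35198.

\end{thebibliography}

\end{document}
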